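\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\C}{{\bf C}}
\newcommand{\p}{{\bf p}}
\newcommand{\n}{{\bf n}}
\newcommand{\wh}{\widehat}

\begin{document}
\sloppy

\centerline{\Large \bf Closed formulas for twists and $R$-matrices}
\vspace{0.3cm}
\centerline{\Large \bf with Frobenius carriers}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We quantize, by uniform formulas, every triangular $r$-matrix whose carrier
is a Frobenius Lie algebra $g$. The carrier need not be solvable and no chain
of subalgebras is used. The construction rests on a quantum principal
element, obtained by inverting the matrix of commutators of $g$. The
universal ${\cal R}$-matrix is shown to be a product of three exponentials.
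The twist is the mean value, over a circle, of a product of two exponentials
whose exponents are found from two linear systems of size $\dim g$. These
exponents are rational functions of the undeformed generators whenever the
principal element has integer spectrum, in particular for all Frobenius
parabolic and seaweed subalgebras of all simple Lie algebras. For such
subalgebras of $sl(n)$ the exponents of the ${\cal R}$-matrix and the twisted
coproducts are rational as well. In the orthogonal and symplectic series only
square roots have to be added.
\end{abstract}

\section{Introduction}

Every antisymmetric solution $r$ of the classical Yang-Baxter equation (CYBE)
in a Lie algebra $g$ can be quantized by a twist \cite{DR83}, that is, by an
invertible element $\cf\in U(g)^{\ot2}[[\xi]]$ with
\begin{equation}
\label{twist}
\cf_{12}(\Delta\ot\id)\cf=\cf_{23}(\id\ot\Delta)\cf,\qquad
(\epsilon\ot\id)\cf=(\id\ot\epsilon)\cf=1 .
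\end{equation}
The twist makes $U(g)[[\xi]]$ a triangular Hopf algebra with
$$
\Delta_\cf=\cf\Delta\cf^{-1},\qquad \cR=\cf_{21}\cf^{-1}.
$$
The general constructions, through the Campbell-Hausdorff series \cite{DR83}
or Fedosov's recursion \cite{DILS,ESW}, produce $\cf$ one order at a time.
For applications one wants formulas with finitely many ingredients.

Such formulas have been found one family at a time, according to the {\bf
carrier} of $r$, the smallest subalgebra whose exterior square contains $r$.
The basic ones are the abelian twist \cite{R}, the jordanian twist \cite{OGI}
and its extensions \cite{GZ,KLM}. They combine into chains \cite{KLO}, and
Ananikian, Kulish and Lyakhovsky \cite{AKL} completed the construction of
chains whose carriers contain a maximal nilpotent subalgebra of a classical
Lie algebra. All these carriers are solvable.

Much less is known for the other carriers. The standard examples are the
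maximal parabolic subalgebras of $sl(n)$ with blocks of coprime sizes $i$ and
$n-i$ \cite{GG}. For $i=1$ closed twists were found in $sl(3)$ and $sl(4)$
\cite{LS,SAM}, and the $R$-matrix in the vector representation for all $n$
\cite{EH}. Kalmykov \cite{KAL} quantized this family by means of a projector
onto Whittaker vectors. Twists for certain other parabolic subalgebras are
given in \cite{LYA}. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT}
constructed unitary analogues of twists for a class of groups whose main
examples come from Frobenius seaweed algebras. We know of no earlier closed
expression for the universal $\cR$-matrix for general $(i,n)$.

Here all Frobenius carriers are treated at once. We prove that
\begin{equation}
\label{main}
\cf=\int_0^1 e^{2\pi itX}e^{-2\pi itY}\,dt,\qquad
\cR=\left(e^{i\pi h}\ot e^{i\pi h}\right)e^{-i\pi\Delta_\cf(h)} .
\end{equation}
The elements $X$, $Y$ and $h$ are written down after solving two linear
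systems of size $\dim g$. The coproduct $\Delta_\cf(h)$ is a finite sum of
products of entries of one Lax matrix and its inverse. For every Frobenius
parabolic or seaweed subalgebra of a simple Lie algebra, $X$, $Y$ and $h$ are
rational functions of the undeformed generators. In $sl(n)$ the same is true
of $\Delta_\cf(h)$, and in $so(n)$ and $sp(n)$ it is true up to square roots.
So for all these carriers in the classical algebras the universal
$\cR$-matrix is a product of three exponentials of finite expressions,
whatever the rank.

The result has three limits. It is $\cR$, and not $\cf$, that we obtain as a
finite product. For the most general Frobenius algebra the coefficients of
the linear systems are explicit infinite series; they become affine functions
of the generators when the algebra is split in the sense of Section 4.
Finally, beyond Frobenius carriers the method covers just those $r$-matrices
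that are rescaled by an element of the ambient algebra.

Several ingredients are borrowed. The passage from a quantized coadjoint
orbit to a twist is Drinfeld's \cite{DR83}. Its normally ordered version is
akin to the use of the Shapovalov pairing in \cite{AL} and to \cite{KAL}.
Derivations of a star product that rescale the parameter appear in \cite{GR}.
Characterizing a twist by a linear equation follows the example of
\cite{ABRR}. The second formula in (\ref{main}) has the shape of the
expression for the standard $\cR$-matrix through the quantum Weyl group
\cite{KR,LSO}. What is new is the quantum principal element and the formulas
it gives.

Section 2 fixes the notation and the meaning of (\ref{main}). In Sections 3
and 4 twists are attached to linear functionals on a quantized coadjoint
orbit. The two formulas (\ref{main}) are proved in Sections 5 and 6. Section 7
establishes the rationality of the twisted costructure, and Section 8 applies
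the results to seaweed algebras.

\section{Basic definitions}

All algebras are over $\C$. A finite-dimensional Lie algebra $g$ is {\bf
Frobenius} if for some $f\in g^*$ the form $\omega(x,z)=f([x,z])$ is
nondegenerate. Fix such an $f$ and bases with $\omega(x_i,y_j)=\delta_{ij}$.
Then
$$
r=\sum_i x_i\ot y_i
$$
solves the CYBE and has carrier $g$. Upper indices will denote coordinates in
the basis $\{x_i\}$. A twist {\bf quantizes} $r$ if $\cf=1+\xi\cf_1+\ldots$
with $\cf_1-(\cf_1)_{21}=r$. The {\bf principal element} $H\in g$
\cite{OOMS,GG2} is defined by
$$
f([H,x])=f(x),\qquad x\in g .
$$
We do not assume that $\ad H$ is semisimple.

Put $U=U(g)$, and let $H^{(m)}\in U^{\ot m}$ be the sum of $H$ over the $m$
factors. A series $a=\sum\xi^ka_k\in U^{\ot m}[[\xi]]$ is {\bf homogeneous}
if $[H^{(m)},a_k]=ka_k$ for all $k$. Equivalently, $a$ commutes with the
operator $\xi\partial_\xi-H^{(m)}$. Homogeneous series form an algebra, and
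conjugation by $e^{tH^{(m)}}$ takes a homogeneous $a(\xi)$ to $a(e^t\xi)$.

\medskip
{\bf Lemma 1.} Let $X,Y\in U^{\ot m}[[\xi]]$ be homogeneous, with constant
term $H^{(m)}$. There is exactly one homogeneous $T=1+O(\xi)$ with $XT=TY$.
The coefficient of each power of $\xi$ in $e^{tX}e^{-tY}$, regarded as a
power series in $t$, is a polynomial in $s=e^t$. The value of
$e^{tX}e^{-tY}$ at $s=0$ is $T$. Hence
$$
T=\int_0^1e^{2\pi itX}e^{-2\pi itY}dt .\qquad\spadesuit
$$

{\bf Proof.} For homogeneous $T$ the equation $XT=TY$ reads
\begin{equation}
\label{rec}
kT_k=\sum_{j=1}^k\left(T_{k-j}Y_j-X_jT_{k-j}\right).
\end{equation}
This determines $T_k$ by induction, and the right side has weight $k$, as
required. In particular there are homogeneous $u_X,u_Y=1+O(\xi)$ with
$H^{(m)}u_X=u_XX$ and $H^{(m)}u_Y=u_YY$. Then
\begin{equation}
\label{wave}
e^{tX}e^{-tY}=u_X^{-1}\cdot\left(u_Xu_Y^{-1}\right)(s\xi)\cdot u_Y .
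\end{equation}
At $s=0$ this is $u_X^{-1}u_Y$, which solves $XT=TY$. $\spadesuit$

\medskip
So $e^{tX}e^{-tY}$ is an element of $U^{\ot m}[[\xi]]$ for every complex $t$,
and (\ref{main}) is understood in this sense. On finite-dimensional modules
the factors are ordinary matrix exponentials. Note also that by (\ref{rec})
the series $u_X$ is even in $\xi$ if $X$ is.

An element of $U^{\ot m}[[\xi]]$ is {\bf rational} if it is obtained from
scalars, $\xi$ and the generators by finitely many of the following
operations: addition, multiplication, exact division by $\xi$, and inversion
of an element whose constant term is a nonzero scalar. Suppose a matrix has
rational entries and its constant term is an invertible numerical matrix. By
Gauss elimination its inverse has rational entries too.

\section{Twists and symbols}

Let $A_0$ be the algebra over $\C[\xi]$ with generators $\hat x$, linear in
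$x\in g$, and relations
$$
\hat x\hat z-\hat z\hat x=\xi\,\wh{[z,x]} .
$$
Put $\bar x=\hat x-f(x)$. The ordered monomials in $\xi$ and the $\bar x_i$
form a basis of $A_0$. Give $\bar x_i$ degree 1 and $\xi$ degree 2. The
relations show that reordering a monomial never lowers the degree. For a
$g$-module $V$ let $A_V$ be the space of formal series in these monomials with
coefficients in $V$. Then $A=A_\C$ is a complete algebra, and there are
associative products $A_V\times A_W\to A_{V\ot W}$.

The algebra $g$ acts on $A$ by the derivations
$x\cdot a=\xi^{-1}(a\hat x-\hat xa)$, for which
$x\cdot\hat z=\wh{[x,z]}$. The invariants of the diagonal action on $A_V$
form the space
\begin{equation}
\label{gamma}
\Gamma(V)=\{e\in A_V\mid \hat xe-e\hat x=\xi\,xe\ \hbox{ for all }x\in g\}.
\end{equation}
Here $xe$ means that $x$ acts on the coefficients of $e$. The product of
$e\in\Gamma(V)$ and $e'\in\Gamma(W)$ lies in $\Gamma(V\ot W)$.

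Let $D$ be the derivation of $A$ with $D\xi=\xi$ and $D\hat x=\hat x$. It
preserves every $\Gamma(V)$. The derivation $Na=Da-H\cdot a$ satisfies
\begin{equation}
\label{N}
N\xi=\xi,\qquad N\bar x=\bar x-\overline{[H,x]} .
\end{equation}
A {\bf symbol} is a continuous $\C[[\xi]]$-linear map $\tau:A\to\C[[\xi]]$
such that
\begin{itemize}
\item $\tau(1)=1$, and $\tau(a)$ is congruent modulo $\xi$ to the constant
term of $a$;
\item $\tau N=\xi\partial_\xi\,\tau$.
\end{itemize}
It extends to maps $A_V\to V[[\xi]]$. Examples are given in Section 4.

We shall use the following remark repeatedly. A family of $\C[[\xi]]$-linear
operators on the spaces $V[[\xi]]$ that commutes with all module
homomorphisms is the action of a unique element of $U[[\xi]]$. To find this
element, take $V=U$ and apply the operator to $1$. The same holds for
operations with two arguments.

\medskip
{\bf Proposition 1.} A symbol $\tau$ maps $\Gamma(V)$ bijectively onto
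$V[[\xi]]$. The relation
\begin{equation}
\label{defF}
\tau(e)\ot\tau(e')=\cf\,\tau(ee'),\qquad e\in\Gamma(V),\ e'\in\Gamma(W),
\end{equation}
defines a homogeneous twist $\cf$ that quantizes $r$. If $\tau'$ is another
symbol, then $\tau'=c\,\tau$ on all $\Gamma(V)$ for a homogeneous
$c=1+O(\xi)$, and $\cf'=(c\ot c)\cf\Delta(c)^{-1}$. $\spadesuit$

{\bf Proof.} Let ${\cal O}$ be the ring of formal functions on $g^*$ at the
point $f$. Symmetrization takes a product of functions $x-f(x)$ to the
symmetrized product of the elements $\bar x$. It gives a $g$-equivariant
linear isomorphism $\sym:{\cal O}[[\xi]]\to A$. Hence $\Gamma(V)$ consists of
the series in $\xi$ whose coefficients are symmetrizations of invariant
$V$-valued formal functions $\psi$.

Since $\omega$ is nondegenerate, the vector fields of $g$ form a frame at $f$.
So an invariant $\psi$ is determined by $\psi(f)\in V$, and this value is
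arbitrary. Thus $\Gamma(V)\cong V[[\xi]]$, and under this identification
$\tau$ is the identity modulo $\xi$. It is therefore bijective.

By the remark above, $\tau(ee')=J(\tau e\ot\tau e')$ for a unique
$J=1+O(\xi)$. Put $\cf=J^{-1}$. Associativity of the product and
$1\in\Gamma(\C)$ give (\ref{twist}).

For $e\in\Gamma(V)$ we have $H\cdot e=-He$, so
\begin{equation}
\label{De}
\tau(De)=(\xi\partial_\xi-H)\,\tau(e).
\end{equation}
As $D$ is a derivation, $\cf$ commutes with $\xi\partial_\xi-H^{(2)}$ and is
homogeneous. The statement on $\tau'$ follows from the same remark and
(\ref{De}).

It remains to find the classical limit. Write $\partial^i=\partial/\partial
x_i$. Invariance of $\psi$ under $y_i$ gives
$\partial^i\psi(f)=y_i\psi(f)$. For $e=\sym\,\psi$ and $e'=\sym\,\psi'$, with
the tensor factors kept in the order $V\ot W$, we get
$$
\tau(ee'-e'e)=\xi\sum_{i,j}\omega(x_j,x_i)\,y_i\psi(f)\ot y_j\psi'(f)
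+O(\xi^2).
$$
Since $\sum_i\omega(x_j,x_i)y_i=-x_j$, this means $J_1-(J_1)_{21}=-r$.
$\spadesuit$

\medskip
By the same remark, for every $a\in A$ there are $\rho_\pm(a)\in U[[\xi]]$
with
\begin{equation}
\label{rho}
\tau(ae)=\rho_+(a)\tau(e),\qquad \tau(ea)=\rho_-(a)\tau(e),\qquad
e\in\Gamma(V).
\end{equation}
On a tensor product these elements act through $\Delta$. Put
$w_\pm(z)=\rho_\pm(\hat z)$ for $z\in g$. Then
\begin{equation}
\label{w}
w_\pm(z)=f(z)+O(\xi),\qquad w_+(z)-w_-(z)=\xi z .
\end{equation}
We shall see that the $\dim g$ elements $w_+(x_i)$ determine the whole twist.

\section{Symmetric and ordered symbols}

The {\bf symmetric symbol} is $\tau_0(\sym\,\psi)=\psi(f)$. It is a symbol by
(\ref{N}), and it exists for every Frobenius algebra. Its twist is the one
constructed in \cite{DR83}. Define a product on $g$ by
$\omega(x,z\circ z')=\omega([z,x],z')$, and a linear map $\Pi:S(g)\to U$ by
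$\Pi(1)=1$ and
\begin{equation}
\label{Pi}
\Pi(zz_1\cdots z_k)=z\,\Pi(z_1\cdots z_k)
+\sum_{j=1}^k\Pi(z_1\cdots(z\circ z_j)\cdots z_k).
\end{equation}
That $\Pi$ is well defined will be seen in the proof below. Let $*$ be the
anti-automorphism of $A$ with $\hat x^*=\hat x$ and $\xi^*=-\xi$. It preserves
every $\Gamma(V)$ and commutes with $D$.

\medskip
{\bf Proposition 2.} For the symmetric symbol $\cf_{21}(\xi)=\cf(-\xi)$, and
\begin{equation}
\label{bern}
w_+(z)=\sum_{k\ge0}\frac{B_k(-\xi)^k}{k!}\sum_{i_1,\ldots,i_k}
f\left([x_{i_1},[\ldots[x_{i_k},z]\ldots]]\right)\Pi(y_{i_1}\cdots y_{i_k}),
\end{equation}
where $\beta(t)=t/(e^t-1)=\sum B_kt^k/k!$. $\spadesuit$

{\bf Proof.} The map $*$ fixes symmetrized products, so $\tau_0(e^*)$ is
$\tau_0(e)$ with $\xi$ replaced by $-\xi$. As $*$ reverses products, the first
claim follows from (\ref{defF}).

The formula for the differential of the exponential gives, as a formal series
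in $x\in g$,
$$
\hat z\,\sym(e^x)=\sym\left(\left(\beta(-\xi\,\ad\,x)z\right)e^x\right).
$$
Hence $\hat z\,\sym\,\psi$ is the symmetrization of
$$
\sum_k\frac{B_k(-\xi)^k}{k!}\sum_{i_1,\ldots,i_k}
[x_{i_1},[\ldots[x_{i_k},z]\ldots]]\,\partial^{i_1}\cdots\partial^{i_k}\psi .
$$
Let $\partial_z$ be the constant vector field with $\partial_zx=\omega(x,z)$,
so that $\partial^i=\partial_{y_i}$. Let $\ell_z$ be the vector field with
$\ell_zx=[z,x]-f([z,x])$. It vanishes at $f$, and
$[\partial_{z'},\ell_z]=\partial_{z\circ z'}$. Invariance of $\psi$ reads
$\partial_z\psi=z\psi+\ell_z\psi$. Differentiate this $k$ times at $f$. We
find $\partial_{z_1}\cdots\partial_{z_k}\psi(f)=\Pi(z_1\cdots z_k)\psi(f)$,
where $\Pi$ is symmetric and obeys (\ref{Pi}). This proves (\ref{bern}).
$\spadesuit$

\medskip
We call $g$ {\bf split} if $g=\p\oplus\n$ as a vector space, where $\p$ and
$\n$ are $\ad H$-stable subalgebras with $f([\p,\p])=f([\n,\n])=0$. This holds
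whenever no eigenvalue $\lambda$ of $\ad H$ has $0<{\rm Re}\,\lambda<1$.
Indeed, $f$ vanishes on the generalized eigenspaces $g_\lambda$ with
$\lambda\neq1$, so one can take
\begin{equation}
\label{split}
\p=\bigoplus_{{\rm Re}\,\lambda\le0}g_\lambda,\qquad
\n=\bigoplus_{{\rm Re}\,\lambda\ge1}g_\lambda .
\end{equation}
For a split algebra choose the basis so that the vectors of $\p$ precede those
of $\n$. The {\bf ordered symbol} is the $\C[[\xi]]$-linear map that sends $1$
to $1$ and every other ordered monomial in the $\bar x_i$ to zero. Write
$z=z_\p+z_\n$, and let ${\rm pr}_\p$, ${\rm pr}_\n$ be the two projections.

\medskip
{\bf Proposition 3.} The ordered symbol is a symbol, and for it
\begin{equation}
\label{linear}
w_+(z)=f(z)+\xi z_\n,\qquad w_-(z)=f(z)-\xi z_\p .
\end{equation}
Moreover $\rho_+(A_0)\subset U(\n)[\xi]$ and
$\cf\in(U(\p)\ot U(\n))[[\xi]]$. $\spadesuit$

{\bf Proof.} For $x,z$ both in $\p$ or both in $\n$ the commutator of $\bar x$
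and $\bar z$ is $\xi\overline{[z,x]}$, with no scalar term. So the kernel of
$\tau$ is the closure of $\bar\p A+A\bar\n$. By (\ref{N}) it is stable under
$N$, and $\tau$ is a symbol.

Clearly $\rho_+$ vanishes on $\bar\p A$. For $z_1,\ldots,z_k\in\n$ use
(\ref{gamma}) to move $\bar z_k,\ldots,\bar z_1$ to the right of $e$, where
they are killed by $\tau$. This gives
$\rho_+(\bar z_1\cdots\bar z_k)=\xi^kz_k\cdots z_1$. In the same way $\rho_-$
vanishes on $A\bar\n$, and
$\rho_-(\bar z_1\cdots\bar z_k)=(-\xi)^kz_1\cdots z_k$ for $z_j\in\p$. This
proves (\ref{linear}) and the claim on $\rho_+(A_0)$. Computing $\tau(ee')$
through $\rho_+$ shows that the second factor of $\cf^{-1}$ lies in $U(\n)$.
Computing it through $\rho_-$ shows that the first lies in $U(\p)$.
$\spadesuit$

\section{Principal element and twists}

The equation defining $H$ can be solved inside $A$. The matrix with entries
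$\wh{[x_i,x_j]}$ is invertible over $A$, because its constant term is the
matrix of $\omega$. Define the {\bf quantum principal element}
$P_+=\sum x_j\ot P_+^j\in A_g$ by
\begin{equation}
\label{P}
\sum_j\wh{[x_i,x_j]}\,P_+^j=-\hat x_i ,
\end{equation}
and put $P_-=P_+^*$. Both have constant term $H$.

The left side of (\ref{P}) is the value at $P_+$ of a bijective $g$-module map
$A_g\to A_{g^*}$, and the right side is an invariant of $A_{g^*}$. Hence
$P_\pm\in\Gamma(g)$. Applying $D$ to (\ref{P}) gives $DP_\pm=0$. Since the
action $g\ot V\to V$ is a module homomorphism, the formulas
\begin{equation}
\label{hpm}
e\longmapsto\sum_jx_jP_+^je,\qquad e\longmapsto\sum_jx_j\,eP_-^j
\end{equation}
define operators on $\Gamma(V)$. They commute with $D$. Fix a symbol $\tau$.
By (\ref{De}) and (\ref{rho}) it carries these operators to homogeneous
elements
\begin{equation}
\label{hQ}
h_\pm=\sum_jx_jQ_\pm^j=H+O(\xi),\qquad Q_\pm^j=\rho_\pm(P_\pm^j).
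\end{equation}
We denote the operators (\ref{hpm}) by $h_\pm$ as well.

Define two square matrices over $U[[\xi]]$ by
\begin{equation}
\label{M}
(M_\pm)_{ik}=\sum_j\Bigl((\ad\ot\id)\Delta\bigl(w_\pm([x_i,x_j])\bigr)
\Bigr)^j_k .
\end{equation}
Here $(\cdot)^j_k$ is the coefficient of $x_j$ in the image of $x_k$. The
constant term of both matrices is $\omega(x_i,x_k)$, so they are invertible.

\medskip
{\bf Theorem 1.} Let $g$ be any Frobenius Lie algebra and $\tau$ any symbol.
The elements $Q_\pm^k$ are the solutions of the linear systems
\begin{equation}
\label{system}
\sum_k(M_\pm)_{ik}Q_\pm^k=-w_\pm(x_i).
\end{equation}
Put
\begin{equation}
\label{XY}
\begin{array}{l}
X=h_+\ot1+1\ot h_-,\\[2mm]
Y=\sum\limits_j\left((x_j\ot1)\Delta(Q_+^j)+(1\ot x_j)\Delta(Q_-^j)\right).
\end{array}
\end{equation}
Then the twist $\cf$ is the unique homogeneous solution of $X\cf=\cf Y$ with
constant term $1$, and
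\begin{equation}
\label{F}
\cf=\int_0^1e^{2\pi itX}e^{-2\pi itY}dt .
\end{equation}
If $g$ is split and $\tau$ is the ordered symbol, then
\begin{equation}
\label{Msplit}
\begin{array}{l}
(M_+)_{ik}=\omega(x_i,x_k)+\xi[x_i,x_k]_\n
-\xi\,{\rm tr}(\ad\,x_k\,{\rm pr}_\n\,\ad\,x_i),\\[2mm]
(M_-)_{ik}=\omega(x_i,x_k)-\xi[x_i,x_k]_\p
+\xi\,{\rm tr}(\ad\,x_k\,{\rm pr}_\p\,\ad\,x_i),
\end{array}
\end{equation}
and $h_\pm$, $X$, $Y$ are rational. $\spadesuit$

{\bf Proof.} For $e\in\Gamma(V)$ the element $P_+e$ lies in $\Gamma(g\ot V)$
and has symbol $\sum_kx_k\ot Q_+^k\tau(e)$. Apply (\ref{rho}) to this element
and to $a=\hat z$:
$$
\tau(\hat zP_+e)=(\ad\ot\id)\Delta(w_+(z))\sum_kx_k\ot Q_+^k\tau(e).
$$
Take $z=[x_i,x_j]$, extract the coefficient of $x_j$ and sum over $j$. By
(\ref{P}) the left side becomes $-w_+(x_i)\tau(e)$. This is (\ref{system})
with the upper sign. For the lower sign apply $*$ to (\ref{P}), which gives
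$\sum_jP_-^j\wh{[x_i,x_j]}=-\hat x_i$, and argue in the same way with
$eP_-\hat z$.

Now let $e\in\Gamma(V)$ and $e'\in\Gamma(W)$. The operator $h_+$ multiplies
from the left and $h_-$ from the right. So neither inserts anything between
$e$ and $e'$:
$$
(h_+e)\,e'+e\,(h_-e')=\sum_j(x_j\ot1)P_+^j(ee')+\sum_j(1\ot x_j)(ee')P_-^j .
$$
By (\ref{defF}) the symbol of the left side is $\cf^{-1}X(\tau e\ot\tau e')$.
By (\ref{rho}), applied to $ee'\in\Gamma(V\ot W)$, the symbol of the right
side is $Y\cf^{-1}(\tau e\ot\tau e')$. Hence $X\cf=\cf Y$. In particular $Y$
is homogeneous with constant term $H^{(2)}$, and Lemma 1 gives uniqueness and
(\ref{F}).

Formulas (\ref{Msplit}) result from substituting (\ref{linear}) in (\ref{M}).
The inverse matrices have rational entries, which proves the last claim.
$\spadesuit$

\medskip
The Taylor coefficients of $\cf$ are given by the recursion (\ref{rec}).
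Suppose that on a finite-dimensional module $V\ot W$ the eigenvalues of
$H^{(2)}$ differ from each other by less than an integer $d$. Then homogeneous
series act as polynomials in $\xi$ of degree less than $d$. By (\ref{wave})
the integral (\ref{F}) becomes the average over the $d$ points $t=k/d$, and
$\xi$ may be given any complex value.

\section{$R$-matrices and Lax matrices}

For a finite-dimensional module $W$ let $L_W\in{\rm End}(W)\ot U[[\xi]]$ be
the image of $\cR$ when its first factor acts on $W$. This is the {\bf Lax
matrix} of \cite{FRT}. The identity $(\id\ot\Delta_\cf)\cR=\cR_{13}\cR_{12}$
gives its coproduct:
\begin{equation}
\label{LL}
\Delta_\cf(L_W)=L_{W,2}\,L_{W,1}.
\end{equation}
The subscript shows the factor of $U^{\ot2}$ that contains the entries. Write
$L=L_g$ for the adjoint module. Introduce numerical vectors
$v_\pm\in g[[\xi]]$ and covectors $\varphi_\pm\in g^*[[\xi]]$ by
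\begin{equation}
\label{vphi}
v_\pm=\sum_j\epsilon(Q_\pm^j)\,x_j,\qquad
\varphi_\pm(v)=\sum_j\bigl(\ad(w_\mp(x_j))\,v\bigr)^j .
\end{equation}
They reduce to $H$ and $f$ at $\xi=0$.

\medskip
{\bf Theorem 2.} Let $g$ be any Frobenius Lie algebra, $\tau$ any symbol and
$h=\frac12(h_++h_-)$. Then
\begin{equation}
\label{R}
\cR=e^{i\pi(h\ot1+1\ot h)}\,e^{-i\pi\Delta_\cf(h)} ,
\end{equation}
and
\begin{equation}
\label{hL}
\begin{array}{rcl}
2\xi\,h&=&\langle\varphi_+,(1-L)v_+\rangle
+\langle\varphi_-,(L^{-1}-1)v_-\rangle,\\[2mm]
2\xi\,\Delta_\cf(h)&=&\langle\varphi_+,(1-L_2L_1)v_+\rangle
+\langle\varphi_-,(L_1^{-1}L_2^{-1}-1)v_-\rangle .\qquad\spadesuit
\end{array}
\end{equation}

{\bf Proof.} By Proposition 1 a change of symbol conjugates $h$ by $c$, and
conjugates $\cR$ and $\Delta_\cf(h)$ by $c\ot c$. So it suffices to prove
(\ref{R}) for the symmetric symbol.

From (\ref{hpm}) we have $(h_+e)^*=h_-(e^*)$. For the symmetric symbol this
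means $h_-(\xi)=h_+(-\xi)$, so $h$ is even in $\xi$. By Lemma 1 and the remark
after it, $Hu=uh$ for an even homogeneous $u=1+O(\xi)$. Apply (\ref{wave}) to
the pair $h\ot1+1\ot h$ and $\Delta_\cf(h)$. The two conjugating elements are
$u\ot u$ and $\Delta(u)\cf^{-1}$. At $s=-1$ we obtain
$$
(u\ot u)^{-1}\cdot\left((u\ot u)\,\cf\,\Delta(u)^{-1}\right)(-\xi)\cdot
\Delta(u)\,\cf^{-1}=\cf(-\xi)\,\cf^{-1}.
$$
By Proposition 2 this equals $\cf_{21}\cf^{-1}=\cR$.

We turn to (\ref{hL}), for an arbitrary symbol. Let $a_k\in\Gamma(g)$ be the
element with symbol $x_k$, and identify $V\ot g$ with $g\ot V$. For
$a\in\Gamma(g)$ and $e\in\Gamma(V)$, Proposition 1 gives unique
$e_k,e'_k\in\Gamma(V)$ with
$$
ae=\sum_ke_ka_k,\qquad ea=\sum_ka_ke'_k .
$$
Taking symbols and using (\ref{defF}) we find
$$
\sum_kx_k\ot\tau(e_k)=L(\tau a\ot\tau e),\qquad
\sum_kx_k\ot\tau(e'_k)=L^{-1}(\tau a\ot\tau e).
$$
The contractions $\sum_ja^j\hat x_j$ and $\sum_j\hat x_ja^j$ lie in
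$\Gamma(\C)=\C[[\xi]]$. By (\ref{rho}) they equal $\varphi_+(\tau a)$ and
$\varphi_-(\tau a)$ respectively. Also $\tau(P_\pm)=v_\pm$. It follows that
$$
\tau\Bigl(\sum_jP_+^je\,\hat x_j\Bigr)=\langle\varphi_+,Lv_+\rangle\,\tau(e),
\qquad
\tau\Bigl(\sum_j\hat x_j\,eP_-^j\Bigr)
=\langle\varphi_-,L^{-1}v_-\rangle\,\tau(e).
$$
On the other hand, moving $\hat x_j$ through $e$ by (\ref{gamma}) gives
$$
\sum_jP_+^je\,\hat x_j=\varphi_+(v_+)e-\xi h_+e,\qquad
\sum_j\hat x_j\,eP_-^j=\varphi_-(v_-)e+\xi h_-e .
$$
Comparison yields the first line of (\ref{hL}). The second follows from it and
(\ref{LL}). $\spadesuit$

\medskip
The two theorems reach beyond Frobenius carriers.

\medskip
{\bf Corollary 1.} Let $r'$ be an antisymmetric solution of the CYBE in a Lie
algebra $g'$. Suppose that $[H'\ot1+1\ot H',r']=r'$ for some $H'\in g'$. Then
$r'$ is the image of the $r$-matrix of a Frobenius algebra under a Lie algebra
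homomorphism. The images of (\ref{F}) and (\ref{R}) are a twist that quantizes
$r'$ and its universal $\cR$-matrix. $\spadesuit$

{\bf Proof.} On the carrier ${\bf l}$ of $r'$ the inverse form $b$ is a
2-cocycle \cite{DR83}. The hypothesis implies $[H',{\bf l}]\subset{\bf l}$ and
$b([H',x],z)+b(x,[H',z])=b(x,z)$. Hence $g=\C H\oplus{\bf l}\oplus\C E$ is a
Lie algebra with the brackets
$$
[x,z]_g=[x,z]+b(x,z)E,\quad [H,x]_g=[H',x],\quad [H,E]_g=E,\quad [x,E]_g=0,
$$
where $x,z\in{\bf l}$. It is Frobenius for $f=E^*$, with $r=H\wedge E+r'$. The
required homomorphism is the identity on ${\bf l}$ and sends $H$ to $H'$ and
$E$ to $0$. $\spadesuit$

\section{Rationality of the costructure}

To write (\ref{R}) in finitely many terms through the undeformed generators we
need the Lax matrix. In this section $g$ is the Lie algebra of a connected
linear algebraic group $G$. The stabilizer $G_f$ of $f$ is then finite. We
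assume that $\ad H$ has integer eigenvalues and use the ordered symbol of the
splitting (\ref{split}). Roots of an element $1+O(\xi)$ are defined by the
binomial series.

\medskip
{\bf Theorem 3.} Suppose that the image of $G_f$ in $GL(g)$ is commutative, of
exponent $m$. Then the entries of $L$, the exponent $\Delta_\cf(h)$ and all
coproducts $\Delta_\cf(x)$, $x\in g$, are rational expressions in the
generators and in the $m$-th roots of finitely many elements of $U(\n)[\xi]$,
placed in either tensor factor. If $G_f$ acts trivially on $g$, they are
rational. $\spadesuit$

{\bf Proof.} Let $W$ be $g$ or $g^*$, graded by the generalized eigenvalues of
$H$. Let $C$ and $C'$ be the images of $\cf^{-1}$ and $\cf_{21}^{-1}$ when the
first factor acts on $W$. Then
\begin{equation}
\label{gauss}
L_W=(C')^{-1}C .
\end{equation}

{\it The matrix $C'$.} By Proposition 3 the coefficient of $\xi^k$ in
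$\cf^{-1}$ lies in $U(\p)\ot U(\n)$. It has weight $k$, and the weights of
$U(\p)$ are nonpositive. So its second factor has weights at least $k$. Hence
$C'-1$ strictly raises the degree in $W$, and its entries are polynomials in
$\xi$ and the generators. The matrix $C$ does not raise the degree.

{\it The matrix $C$.} Put $\delta=\det([x_i,x_j])\in S(g)$. Every point of
$g^*$ with $\delta\ne0$ has an open orbit, so $G/G_f$ is the affine variety
$\{\delta\neq0\}$. Its coordinate ring is factorial, so all line bundles on it
are trivial.

By hypothesis $W$ has a basis of eigenvectors of $G_f$. Let $v$ be one of
them, with character $\chi$. Triviality of the associated line bundle gives a
nowhere vanishing regular function $\mu$ on $G$ with $\mu(1)=1$ and
$\mu(\gamma\gamma')=\mu(\gamma)\chi(\gamma')$ for $\gamma'\in G_f$. Such a
function is a character of $G$, by Rosenlicht's theorem \cite{ROS}. Both
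$\mu^m$ and the map $\gamma\mapsto\mu(\gamma)^{-1}\gamma v$ descend to
$\{\delta\ne0\}$. Write them as $d_1/d_2$ and $b/d_3$. Here $b\in W\ot S(g)$,
and the $d_j$ are products of irreducible factors of $\delta$, normalized by
$d_j(f)=1$. The elements $b$ and $d_j$ are semi-invariant, that is,
eigenvectors of $g$. The formal function $b\,d_1^{1/m}d_2^{-1/m}d_3^{-1}$ is
the Taylor series of $\gamma f\mapsto\gamma v$, so it is invariant.

The symmetrizations $\tilde b\in W\ot A_0$ and $\tilde d_j\in A_0$ are
semi-invariant with the same weights. A power $\tilde d_j^{\,\nu}\in A$,
defined by the binomial series, is semi-invariant with $\nu$ times the weight
of $d_j$. Consequently
$$
a=\tilde b\,\tilde d_1^{\,1/m}\,\tilde d_2^{\,-1/m}\,\tilde d_3^{\,-1}
\in\Gamma(W),\qquad\tau(a)=v+O(\xi).
$$

Multiplication by a semi-invariant of $A$ takes $\Gamma(V)$ to $\Gamma(V')$,
where $V'$ is the tensor product of $V$ with a character of $g$. Every
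character vanishes on $\n=[H,\n]$, so $U(\n)$ acts on $V'$ as it does on $V$.
Since $\rho_+(\tilde d_j)\in U(\n)[\xi]$, induction gives
$\tau(\tilde d_j^{\,k}e)=\rho_+(\tilde d_j)^k\tau(e)$ for $e\in\Gamma(V)$ and
integers $k\geq 0$. By linearity and continuity the same holds for all
binomial powers. Removing the four factors of $a$ from the left, one at a
time, we get
\begin{equation}
\label{C}
C\,(\tau a\ot\tau e)=\tau(ae)=\rho_+(\tilde b)\,\rho_+(\tilde d_1)^{1/m}
\rho_+(\tilde d_2)^{-1/m}\rho_+(\tilde d_3)^{-1}\tau(e).
\end{equation}
Here $\rho_+$ is applied to each component of $\tilde b$. All four values of
$\rho_+$ are polynomial by Proposition 3.

As $v$ runs through the basis, the vectors $\tau(a)$ form a numerical matrix
that is invertible modulo $\xi$. Its entries are obtained from (\ref{C}) by
taking $e=1$. So the entries of $C$ have the stated form. By (\ref{gauss}) so
do those of $L_W$ and $L_W^{-1}$. The quantities (\ref{vphi}) are rational in
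$\xi$, and (\ref{hL}) proves the claim for $\Delta_\cf(h)$.

{\it The coproducts.} Take $W=g^*$. The element $\sum x_j^*\ot\hat x_j$, where
$\{x_j^*\}$ is the dual basis, lies in $\Gamma(g^*)$ and has symbol $f$.
Multiply $e\in\Gamma(V)$ by it on the left and on the right, and subtract. By
(\ref{w}),
$$
\xi\sum_jx_j^*\ot x_j=(C-C')f .
$$
The triangular shapes of $C$ and $C'$ show that (\ref{gauss}) is the block
Gauss decomposition of the matrix $L_W=1+O(\xi)$. So the entries of $C$ and
$C'$, and therefore the generators $x_j$, are rational expressions in the
entries of $L_W$. Apply the homomorphism $\Delta_\cf$ to these expressions and
use (\ref{LL}). $\spadesuit$

\section{Twists for seaweed algebras}

A {\bf seaweed} subalgebra of a simple Lie algebra is the intersection of two
parabolic subalgebras whose sum is the whole algebra \cite{DK}. Parabolic and
Borel subalgebras are special cases. We use the following theorem
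\cite{JOS,CCHM}: if a seaweed subalgebra of a simple Lie algebra is Frobenius,
then $\ad H$ has integer eigenvalues.

\medskip
{\bf Corollary 2.} Let $g$ be a Frobenius seaweed subalgebra of a simple Lie
algebra. Then its $r$-matrix is quantized by the twist (\ref{F}) with rational
$X$ and $Y$. For seaweeds in $sl(n)$ the exponents in (\ref{R}) and the
coproducts $\Delta_\cf(x)$, $x\in g$, are rational. For seaweeds in the
orthogonal and symplectic algebras they are rational in the generators and in
square roots of polynomials. $\spadesuit$

{\bf Proof.} The algebra is split by (\ref{split}), so Theorem 1 gives the
first claim. For the others we find $G_f$ and apply Theorem 3.

In the classical cases $g$ is the stabilizer of two flags in the vector
representation. In the orthogonal and symplectic cases we take them closed
under passing to orthogonal complements. Let $B$ be the associative algebra of
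all matrices that preserve both flags, and $G\subset B$ the connected group
with Lie algebra $g$. We shall extend $f$ to $B$ using a $G$-stable complement
of $g$. Then $G_f$ lies in
$$
B_f=\{b\in B\mid f(bb')=f(b'b)\ \hbox{ for all }b'\in B\},
$$
because $f(\gamma b'\gamma^{-1})=f(b')$ for $\gamma\in G_f$. Nondegeneracy of
$\omega$ gives $B_f\cap g=0$.

For $sl(n)$ we have $B=g\oplus\C1$, and we put $f(1)=0$. Then $B_f=\C1$, so
$G_f$ acts trivially on $g$.

In the other series $B$ is stable under the adjoint involution
$b\mapsto b^\dagger$, and $g$ is its skew part. Let $f$ vanish on the
symmetric part. Then $B_f$ is stable under $\dagger$ and has no nonzero skew
elements. Thus every $\gamma\in G_f$ satisfies
$\gamma=\gamma^\dagger=\gamma^{-1}$. So $G_f$ is commutative, of exponent at
most 2. $\spadesuit$

\medskip
The corollary covers the maximal parabolic subalgebras of $sl(n)$ for all
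coprime $(i,n)$. For instance, take the block upper triangular subalgebra of
$sl(5)$ with blocks of sizes 2 and 3. It has dimension 18, and one can choose
$$
f=E_{15}^*+E_{24}^*+E_{21}^*+E_{53}^*,\qquad
H={\rm diag}(2,3,0,2,1)-\tfrac85 .
$$
The subalgebra $\p$ is spanned by the Cartan subalgebra and
$E_{12},E_{14},E_{34},E_{35},E_{54}$. The subalgebra $\n$ is spanned by the
nine remaining root vectors. These data are all that is needed to write down
(\ref{Msplit}).

The Borel subalgebra of $sp(N)$, which carries the full chain of \cite{AKL},
is also covered. In the notation of that paper take $f=\sum E^*_{k+k}$. Then
$H=\sum H_{kk}$, the subalgebra $\p$ is spanned by the $H_{kk}$ and $E_{i-j}$,
and $\n$ by the $E_{i+j}$ with $i\le j$.

Finally we go through the construction for the algebra $[H,E]=E$, with
$f=E^*$, $\p=\C H$ and $\n=\C E$. Put $K=1+\xi E$. In the basis $(H,E)$ the
systems (\ref{system}) are
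$$
\begin{pmatrix}-\xi&K\\-K&0\end{pmatrix}Q_+=\begin{pmatrix}0\\-K\end{pmatrix},
\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}Q_-=\begin{pmatrix}\xi H\\-1\end{pmatrix}.
$$
Hence $Q_+=(1,\xi K^{-1})$ and $Q_-=(1,\xi H)$. We obtain
$$
X=(H+1-K^{-1})\ot1+1\ot KH,
$$
$$
Y=\Delta(H)+\xi(E\ot1)\Delta(K)^{-1}+\xi(1\ot E)\Delta(H).
$$
The solution of $X\cf=\cf Y$ is the jordanian twist $\cf=\exp\{H\ot\ln K\}$.
For it $\Delta_\cf(K)=K\ot K$ and $\Delta_\cf(H)=H\ot K^{-1}+1\ot H$. Formula
(\ref{R}) then expresses the jordanian $\cR$-matrix through
$$
2h=(1+K)H+1-K^{-1},
$$
$$
2\Delta_\cf(h)=(1+K\ot K)(H\ot K^{-1}+1\ot H)+1-K^{-1}\ot K^{-1}.
$$

\section{Conclusions}

The quantization of a Frobenius Lie algebra is governed by one element, the
solution of the linear system (\ref{P}). It provides two deformations $X$ and
$Y$ of the primitive coproduct of $H$, and the twist is the element that
intertwines them. The universal $\cR$-matrix is the ratio of the twists with
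parameters $-\xi$ and $\xi$, for the symmetric symbol. This is why it is
reached by a half turn and is a finite product of exponentials. Neither
solvability of the carrier nor a sequence of primitive subalgebras is needed.

The formulas can be evaluated in any representation of a Lie algebra that
contains the carrier. They therefore supply the matrices needed to twist
Clebsch-Gordan coefficients, Yangians and spin chains in the way described in
\cite{AKL}, now for every Frobenius parabolic and seaweed carrier.

Several questions remain open. We have not shown that $\cf$ itself can always
be chosen as a finite product of exponentials. For carriers that are not split
we have only the series (\ref{bern}) for $w_\pm$. For seaweeds in the
exceptional algebras Theorems 1 and 2 apply in full, but we have not checked
the hypothesis of Theorem 3 on the stabilizer. The $r$-matrices that do not
satisfy the condition of Corollary 1 require a different idea.

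\end{document}
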